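# Stability and interlacing of Alexander polynomials by null vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the theorems of Hirasawa and Murasugi that construct real stable and circular stable knots and links, and of their interlacing theorems. Each stability statement follows from one scalar equation satisfied by a null vector of the Seifert pencil. The same approach proves their interlacing conjecture for the quasi-rational knots $X_n$.

**Contents.** 0 Introduction · 1 Preliminaries · 2 Construction of real stable knots · 3–5 Interlacing property (I)–(III) · 6 $c$-stable knots and links · 7 Bi-stable knots and links · 8 Möbius transformations

## 0. Introduction

Let $K$ be an oriented knot or link with one-variable Alexander polynomial $\Delta_K(t)$. Following Hirasawa and Murasugi [HM], we call $K$ *real stable* if every zero of $\Delta_K$ is real, *$c$-stable* if every zero has modulus 1, and *bi-stable* if every zero is of one of these two kinds. These notions arose from Hoste's question about the zeros for alternating knots.

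The main result of [HM] has three parts: a construction of real stable links, a construction of $c$-stable links, and interlacing of zeros within real stable families. Our purpose is to prove all three by a simpler method. The numbering corresponds as follows.

| Statement | In [HM] | Here |
|---|---|---|
| Real stable construction | Theorems 7.1, 7.2 | Theorem 2.2 |
| Interlacing | Theorems 9.4, 10.1, 11.8 | Theorems 3.2, 4.1, 5.1 |
| $c$-stable construction | Theorem 12.9 | Theorem 6.1 |

Lyubich and Murasugi [LM] proved real stability for 2-bridge links with alternating signs by producing a symmetric companion matrix, and [HM] extends that method. For $c$-stability, [HM] uses a diagonal dominance lemma and the theorem that the signature bounds the number of unit zeros. Interlacing is proved there by inductions on intersecting graphs, with recursions obtained separately for each family.

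The closest simplification we know is due to Hironaka and Liechti [HL]. They treat alternating-sign plumbings of Hopf bands, identify the monodromy with a Coxeter transformation, and compare its spectrum with that of an adjacency matrix, as A'Campo [A] did in the positive case. This gives real stability and non-strict interlacing for those fibred links. Arbitrary weights, general summands and simplicity of the zeros are not covered there.

We work with the Seifert pencil itself and pair it with a null vector. No companion matrix, monodromy, signature theorem or polynomial recursion is needed, and no lemma of [HM] is used in the proofs.

Several ingredients are old. The passage to the Conway variable in Lemma 1.1 is a weighted, block version of the correspondence in [A] and [HL]. For 2-bridge links it gives Siebenmann's continuant formula, studied by Koseleff and Pecker [KP]. Testing a pencil on a null vector is folklore, and Lemma 3.1 is the classical strict form of Cauchy interlacing.

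Section 1 contains the basic identity, and Sections 2–6 contain the three parts of the main result. Theorem 4.1 also settles [HM, Conjecture 10.2], of which we know no earlier proof. Sections 7 and 8 are supplements on bi-stability and on the Möbius transformation theorem. We have not been able to consult the sequel [HM2], and claim no priority over it.

## 1. Preliminaries

Let $F$ be a Seifert surface of $K$, let $V(x,y)=\operatorname{lk}(x^+,y)$ be its Seifert form, and let $M$ be an $N\times N$ matrix of $V$. We write $E$ for an identity matrix and $x^*$ for the conjugate transpose of $x$. Put $t=s^2$ and $z=s-s^{-1}$. The Alexander and Conway polynomials are
$$\Delta(t)=\det(tM-M^T),\qquad \nabla(z)=\det(sM-s^{-1}M^T)=s^{-N}\Delta(t).$$
Since $\Delta$ is an invariant only up to $\pm t^k$, a zero at $t=0$ is disregarded.

If $z$ is real, then so is the root $s$ of $s^2-zs-1$, and hence $t>0$. Moreover, $t\mapsto\sqrt t-1/\sqrt t$ is an increasing diffeomorphism $(0,\infty)\to\mathbb R$. So if $\nabla$ has $N$ real zeros, they give all the zeros of $\Delta$, in the same order and with the same multiplicities.

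Polynomials of degrees $n$ and $n-1$ are *strictly interlaced* if their zeros $\alpha_j$ and $\beta_j$ are real and satisfy
$$\alpha_1<\beta_1<\alpha_2<\dots<\beta_{n-1}<\alpha_n.$$
Their product then has only simple zeros.

We use the standard *twisting rule*, which follows by counting crossings. Inserting $k$ full twists in $F$ along a properly embedded arc $\alpha$ adds $k\,(x\cdot\alpha)(y\cdot\alpha)$ to $V(x,y)$.

Call $M$ *layered* if it is block upper bidiagonal with symmetric diagonal blocks $A_1,A_2,\dots$. In that case put
$$D=A_1\oplus A_2\oplus\cdots,\qquad A=A_1\oplus A_3\oplus\cdots,\qquad B=A_2\oplus A_4\oplus\cdots.$$
Let $\Omega=M-M^T$, and let $H$ be the part of $\Omega$ with rows in the odd layers and columns in the even layers.

**Lemma 1.1.** *If $M$ is layered, then*
$$\nabla(z)=\det(zD+\Omega)=\det\begin{bmatrix}zA&H\\-H^T&zB\end{bmatrix}.\tag{1.1}$$
*Every null vector $(x,y)$ of the last matrix satisfies*
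$$z\,x^*Ax=-\bar z\,y^*By.\tag{1.2}$$

*Proof.* The matrix $sM-s^{-1}M^T$ has diagonal blocks $zA_k$. Its other blocks are those of $\Omega$, multiplied by $s$ above the diagonal and by $s^{-1}$ below it. Multiplying the $k$th block row by $s^k$ and the $k$th block column by $s^{-k}$ removes these factors. Listing the odd layers first then gives (1.1).

For a null vector we have $z\,x^*Ax=-x^*Hy$ and $z\,y^*By=\overline{x^*Hy}$. Since $y^*By$ is real, (1.2) follows. ∎

## 2. Construction of real stable knots

### 2.1 Definite layers

**Proposition 2.1.** *If $M$ is layered and $A$, $B$ are definite of opposite signs, then every zero of $\Delta$ is real and positive.*

*Proof.* Let $\nabla(z)=0$, with null vector $(x,y)\neq0$. By (1.2),
$$z\,|x^*Ax|=\bar z\,|y^*By|.$$
Taking imaginary parts gives $(|x^*Ax|+|y^*By|)\operatorname{Im}z=0$. The first factor is positive, so $z$ is real and $t>0$. ∎

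### 2.2 Murasugi sums

Let $G$ be a graph in a disk, meeting the boundary only in vertices, such that every vertex is joined to the boundary by a path. Give each edge $e$ a non-zero even weight $w(e)$. Regard the disk as the lower hemisphere of a sphere, and lift $G$ to the upper hemisphere, fixing its boundary vertices. Thicken $G$ and put $w(e)$ half twists in the band of each edge $e$. Together with the disk, this forms the surface $F(G)$ of [HM].

Before twisting, the surface lies in a sphere and has zero Seifert form. By the twisting rule,
$$V(x,y)=\sum_e\tfrac12\,w(e)\,x_ey_e,$$
where $x_e$ is the algebraic number of passages of $x$ along $e$. Thus $V$ is symmetric.

The graph is *pseudo-positive* or *pseudo-negative* if $V$ is positive or negative definite, respectively. The numbers $x_e$ determine $x$. Hence a *positive* graph, one with all weights positive, is pseudo-positive, and likewise for *negative* graphs.

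The gluings of a Murasugi sum $F=\bigcup F_v$ are recorded by a tree $T$. For each edge $uv$ there is a sphere that meets $F$ exactly in the gluing polygon $F_u\cap F_v$ and separates the summands belonging to the two components of $T-uv$. No third summand meets that polygon.

**Theorem 2.2.** *Let $F$ be a Murasugi sum of surfaces $F_v=F(G_v)$, in which each gluing joins a pseudo-positive summand to a pseudo-negative one. Then $K=\partial F$ is real stable, with positive zeros.*

*If every $G_v$ is positive or negative, and the gluings are along Seifert disks of the standard diagrams, then $K$ is also alternating.*

*Proof.* We have $H_1(F)=\bigoplus H_1(F_v)$. Non-adjacent summands are separated by a sphere, so $V$ vanishes between them in both orders.

Direct an edge as $u\to v$ if the positive normal of its polygon points to the side of $F_v$. A cycle of $F_v$, pushed in the positive direction, is then separated from $F_u$ by the sphere. So $V(y,x)=0$ for $x\in H_1(F_u)$ and $y\in H_1(F_v)$.

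Since $T$ is a tree, there are integers $h(v)$ with $h(v)=h(u)+1$ whenever $u\to v$. Grouping the summands by $h$ makes $M$ layered. Both the sign of a summand and the parity of $h$ change across every edge. Hence $A$ and $B$ are definite of opposite signs, and Proposition 2.1 applies.

Under the last hypothesis, each Seifert circle has only positive crossings on one side and only negative crossings on the other. Travelling along it, one therefore enters every crossing at the same level, over or under, and leaves at the opposite level. So the diagram alternates. ∎

**Remark 2.3.** The matrices treated in [HM, Proposition 4.9] are those of Proposition 2.1 with two layers. Allowing more layers takes care of gluings made on either side of a summand.

## 3. Interlacing property (I): 2-bridge knots

**Lemma 3.1.** *Let $D$ be a positive diagonal matrix and $J$ a Hermitian matrix, both of order $n\ge2$. Suppose that*
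$$Ju=\lambda Du\ \text{ and }\ u_n=0\quad\Longrightarrow\quad u=0.\tag{3.1}$$
*Then $P(z)=\det(zD-J)$ and its leading principal minor $Q(z)$ of order $n-1$ are strictly interlaced.*

*Proof.* By the spectral theorem there is a matrix $U$ with $U^*DU=E$ and $U^*JU=\operatorname{diag}(\lambda_k)$, where the $\lambda_k$ are real. Its columns solve $Ju=\lambda_kDu$. By (3.1), every $U_{nk}$ is non-zero. The $\lambda_k$ are distinct, because a two-dimensional solution space would contain some $u\ne0$ with $u_n=0$.

Computing the last diagonal entry of $(zD-J)^{-1}$ in two ways gives
$$\frac{Q(z)}{P(z)}=\sum_{k=1}^n\frac{|U_{nk}|^2}{z-\lambda_k}.$$
Between consecutive poles this function runs from $+\infty$ to $-\infty$. This locates all $n-1$ zeros of $Q$. ∎

Condition (3.1) holds if $J$ is tridiagonal with non-zero entries next to the diagonal. Indeed, rows $n,n-1,\dots,2$ give $u_{n-1}=0,\dots,u_1=0$ in turn.

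For $r=[2a_1,\dots,2a_n]$ with all $a_j\ne0$, the 2-bridge knot or link $K(r)$ bounds a linear plumbing of annuli. The standard Seifert matrix has diagonal $a_1,\dots,a_n$, entries 1 just above the diagonal, and zeros elsewhere. It is layered, with layers of size one. Put $r'=[2a_1,\dots,2a_{n-1}]$.

**Theorem 3.2.** *If $n\ge2$ and the $a_j$ alternate in sign, then $\Delta_{K(r)}$ and $\Delta_{K(r')}$ are strictly interlaced.*

*Proof.* In $zD+\Omega$, change the sign of each row with $a_j<0$. The result is $z\operatorname{diag}(|a_j|)-J$, where $J$ is symmetric and tridiagonal with entries $\pm1$ next to the diagonal. Its determinant is $\pm\nabla_{K(r)}$, and its leading minor of order $n-1$ is $\pm\nabla_{K(r')}$. Apply Lemma 3.1. ∎

## 4. Interlacing property (II): the knots $X_n$

A *quasi-rational* knot or link bounds a Murasugi sum of two surfaces $F(G)$ along their common disk, where each graph consists of disjoint arcs. In the family
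$$X_n=X_n(2a_1,\dots,2a_n\mid-2b_1,\dots,-2b_n),\qquad a_j,b_j>0,$$
the $k$th negative arc crosses the first $k$ positive arcs. Up to transposition, which does not affect $\Delta$, the Seifert matrix is
$$M=\begin{bmatrix}\mathsf A&C^T\\0&-\mathsf B\end{bmatrix},\qquad \mathsf A=\operatorname{diag}(a_j),\quad \mathsf B=\operatorname{diag}(b_j),$$
where $C_{jk}=1$ for $k\le j$ and $C_{jk}=0$ otherwise. Taking a Schur complement in (1.1) gives
$$\nabla(z)=\pm\det\mathsf A\cdot\det(z^2\mathsf B-S),\qquad S=C\mathsf A^{-1}C^T.\tag{4.1}$$

**Theorem 4.1.**

1. *$X_n$ is a real stable alternating knot of genus $n$.*
2. *For $n\ge2$, $\Delta_{X_n}$ and $(t-1)\Delta_{X_{n-1}}$ are strictly interlaced.*
3. *If all $a_j=b_j=1$, the largest zero of $\Delta_{X_n}$ exceeds $n+1$.*

Part (2) is proved in [HM] when all $a_j=b_j=1$, and conjectured there in general.

*Proof.* (1) By (4.1), $\Delta(1)=\nabla(0)=\pm1$, so $X_n$ is a knot. Its Alexander polynomial has degree $2n=\operatorname{rank}H_1(F)$ and non-zero constant term, so the genus is $n$. The rest is Theorem 2.2.

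(2) The matrix $S$ is positive definite, with entries
$$S_{jk}=\sum_{l\le\min(j,k)}1/a_l.$$
Deleting the last row and column of $\lambda\mathsf B-S$ therefore gives the corresponding matrix for $X_{n-1}$.

To check (3.1), suppose $Su=\lambda\mathsf Bu$ with $u\neq0$ and $u_n=0$. Then $\lambda>0$. Let $k<n$ be the last index with $u_k\ne0$. Rows $k$ and $k+1$ of $S$ agree in their first $k$ entries, so
$$\lambda b_ku_k=\lambda b_{k+1}u_{k+1}=0,$$
a contradiction.

By Lemma 3.1, the values of $z^2$ at the zeros for $X_n$ and $X_{n-1}$ satisfy
$$0<\lambda_1<\lambda_1'<\lambda_2<\dots<\lambda_{n-1}'<\lambda_n.$$
Take both square roots, and insert $z=0$, which is the zero of $t-1$.

(3) Here $\lambda_n\ge S_{nn}=n$. The largest zero thus satisfies $t>1$ and $t+t^{-1}\ge n+2$. ∎

## 5. Interlacing property (III): the knots $Y_n$

The quasi-rational knot $Y_n$ has $2n-1$ arcs of weight $2$ and $2n-1$ arcs of weight $-2$. We specify it by its crossing matrix. Indexing both families by $|j|,|k|<n$, put
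$$C_{jk}=\begin{cases}1&\text{if }|j-k|<n\text{ and }|j+k|\le n,\\0&\text{otherwise.}\end{cases}$$
Since $C$ is symmetric, (4.1) becomes $\nabla=\pm\det(z^2E-C^2)$. Let $\mu=t^2-3t+1=t(z^2-1)$.

**Theorem 5.1.** *We have $\Delta_{Y_n}=\mu^{n-1}R_n$, where the $2n$ zeros of $R_n$ are given by*
$$\sqrt t-\frac1{\sqrt t}=\pm\tan\frac{(2l-1)\pi}{4n},\qquad 1\le l\le n.$$
*For $n\ge2$, $R_n$ and $(t-1)R_{n-1}$ are strictly interlaced.*

*Proof.* The matrix $C$ commutes with the reflection $j\mapsto-j$. With the convention $x_n=0$,
$$(Cx)_j=x_{1-k}+x_{2-k}+\dots+x_k,\qquad k=n-j,\quad 0\le j<n.$$
On the $(n-1)$-dimensional space of odd vectors this reads $(Cx)_j=x_{n-j}$. So $C^2=E$ there, which gives the factor $\mu^{n-1}$.

For the even vector $x_j=\cos2j\theta$ with $\theta=(2l-1)\pi/4n$, we have $x_n=0$. The sum then equals
$$\cot\theta\,\sin2k\theta=(\cot\theta\,\sin2n\theta)\,x_j.$$
This gives $n$ distinct eigenvalues $\cot^2\theta$ of $C^2$ on the $n$-dimensional space of even vectors. The set of angles is invariant under $\theta\mapsto\pi/2-\theta$, so we may replace $\cot$ by $\tan$.

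Interlacing now follows from
$$0<\frac{2l-1}{4n}<\frac{2l-1}{4(n-1)}<\frac{2l+1}{4n},\qquad 1\le l<n.\qquad∎$$

**Remark 5.2.** In [HM], $Y_n$ is specified by a figure. We have matched that family with ours through the Conway polynomials. Theorem 5.1 gives
$$\nabla_{Y_n}=\pm\tfrac12(1-z^2)^{n-1}\{(1+iz)^{2n}+(1-iz)^{2n}\},$$
and with the plus sign this has the initial values and the recursion of [HM, (11.1)].

In their notation, $R_{2m}=\pm g_{2m}$ and $R_{2m-1}=\pm\mu g_{2m-1}$. Thus Theorem 5.1 contains all four parts of [HM, Theorem 11.8]. The zero $\mu_0$ of $\mu$ occupies the central position stated there because the angles are symmetric about $\pi/4$.

## 6. $c$-stable knots and links

**Theorem 6.1.** *Let $\alpha_1,\dots,\alpha_n$ be disjoint properly embedded arcs that cut a Seifert surface $F$ into a disk. Form $\widetilde F$ by inserting $k_j$ full twists along each $\alpha_j$. If all $k_j$ are sufficiently large, then $\partial\widetilde F$ is $c$-stable.*

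*It suffices that every $k_j$ exceed the operator norm $\|M\|$, where $M$ is the Seifert matrix of $F$ in the basis dual to the arcs.*

*Proof.* By the twisting rule, $\widetilde M=M+\operatorname{diag}(k_j)$. Suppose $t\widetilde Mv=\widetilde M^Tv$ with $v\neq0$, and put $c=v^*\widetilde Mv$. Then
$$tc=\bar c,\qquad \operatorname{Re}c\ge(\min_j k_j-\|M\|)\,|v|^2>0.$$
Hence $|t|=1$. ∎

## 7. Bi-stable knots and links

Identity (1.2) remains useful when only one block is definite.

**Theorem 7.1.** *If $M$ is layered, $\Delta\not\equiv0$, and one of $A$, $B$ is definite, then $K$ is bi-stable.*

*Proof.* Say $A$ is definite. Let $z\ne0$ be a zero of $\nabla$, with null vector $(x,y)\ne0$. If $x=0$, then $Hy=0$ and $By=0$, so $(0,y)$ is a null vector for every $z$. This is excluded. Hence $x^*Ax\ne0$, and by (1.2)
$$t+t^{-1}-2=z^2=-|z|^2\,\frac{y^*By}{x^*Ax}$$
is real. So $t$ is real or $|t|=1$. ∎

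**Example 7.2.** A 2-bridge knot $K([2a_1,\dots,2a_{2n}])$ is bi-stable whenever $a_1,a_3,\dots,a_{2n-1}$ are positive. This includes the knots of [HM, Theorem 13.1].

**Example 7.3.** For the Montesinos knots of [HM, Theorem 15.2, Case 4], the Seifert matrix displayed there has the pattern of a tree. It is therefore layered after reordering, as in the proof of Theorem 2.2. Every vertex at even distance from the root has negative weight, so these knots are bi-stable.

## 8. Möbius transformations

We close with [HM, Theorem 14.3], the principal result of their section on this topic. Let $\varphi(\zeta)=(1-i\zeta)/(\zeta-i)$.

**Theorem 8.1.** *Let $f$ be a real reciprocal polynomial of degree $2n$ that does not vanish at $0$ or $\pm i$. There is a real reciprocal polynomial $f^*$ of degree $2n$ whose zeros are the images under $\varphi$ of the zeros of $f$. It is integral if $f$ is, and*
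$$|f^*(\pm1)|=2^n|f(\pm1)|,\qquad f^{**}=4^nf.$$

*Proof.* Write $f(t)=t^np(t+t^{-1})$. Then $p$ has degree $n$, satisfies $p(0)\ne0$, and is integral if $f$ is. Define
$$p^*(x)=x^np(4/x),\qquad f^*(t)=t^np^*(t+t^{-1}).$$
Clearly $p^{**}=4^np$ and $|p^*(\pm2)|=2^n|p(\pm2)|$. The assertion about the zeros follows from
$$\varphi(\zeta)\varphi(\zeta^{-1})=1,\qquad \varphi(\zeta)+\varphi(\zeta^{-1})=\frac4{\zeta+\zeta^{-1}}.\qquad∎$$

The zeros determine $f^*$ up to a real factor $c$. Rescaling the operation $*$ by $c$ multiplies $f^{**}$ by $c^2$, so the normalization is unique up to sign.
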